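# Exact OPE Formulas for the Holomorphic Higgs Portal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider supersymmetric Higgs doublets coupled weakly to a sector that is superconformal in the ultraviolet and whose doublet states are massive. The operator product expansion (OPE) has been used to estimate the quadratic Higgs parameters, assuming one threshold and no poles, and with no control of the error. We replace these estimates by exact formulas, valid for any poles and thresholds and any size of supersymmetry breaking. If the position-space OPE converges up to some distance $R$, however small, each parameter is the limit of a sum over condensates with universal Bessel weights. For a gap $m$, the best accuracy obtainable from the OPE up to order $N$ is $\exp[-(1+o(1))\sqrt{8mRN/e}\,]$, and we give weights that attain it. We also bound the error when the OPE is only asymptotic, and obtain an exact OPE formula for quartic couplings defined by convergent integrals. In a solvable model our formula gives the correct $\mu$ term, although the large-momentum expansion vanishes to all orders.

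## 1 Introduction

A Higgs boson at 125 GeV, with no superpartners in sight, sits uneasily in the minimal supersymmetric standard model. One remedy is to let the Higgs doublets talk directly to the sector that breaks supersymmetry or mediates the breaking, through

$$W=\lambda_u\mathcal H_u\mathcal O_u+\lambda_d\mathcal H_d\mathcal O_d. \tag{1.1}$$

The operators $\mathcal O_{u,d}$ may be built from weakly coupled messengers [1] or belong to a strongly coupled theory [2]. In either case the induced Higgs parameters are integrals of correlation functions of the extra sector [3,4].

The OPE is a natural tool for these correlators, because it separates calculable ultraviolet coefficients from infrared vacuum expectation values (vevs). Building on work on gauge mediation [5], Kumar, Li, Poland and Stergiou [6] used superconformal symmetry to find the operators and coefficients that enter the quadratic Higgs parameters. Fortin and Pelchat-Voyer extended this to general holomorphic scalar portals [7]. The parameters, however, live at zero momentum. To get there, [6] inserts the large-momentum OPE into a dispersion integral all the way down to threshold, assuming a single threshold and no poles. The error is not bounded, and in the example of [6] one of the resulting series diverges. Poles and quartic couplings were left as open problems.

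The passage from the OPE to zero momentum has also been studied elsewhere. Analytic continuation by duality [8] approximates the dispersion kernel by a polynomial, but its error was found to be uncontrolled [9]. Takaura [10], and recently Furuta and Sumino [11], extract low-energy coefficients from a Borel transform of the large-momentum OPE in gapped, asymptotically free theories. Their method is formulated for a single threshold and tested in the large-$N$ sigma model. All of these approaches start from the expansion at large momentum.

In this work we stay in position space, where the OPE is better behaved. It converges at each loop order in $\varphi^4$ theory [12], and in the perturbative examples of spontaneously broken conformal symmetry studied in [13,14]. The authors of [14] stress this advantage over momentum space. We show that short-distance data and the gap determine the Higgs parameters exactly, with no assumption about the spectrum above the gap. We then find the best possible rate of convergence, including the constant in the exponent, and treat divergent OPEs and quartic couplings.

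The operator classification is taken from [6]. The analytic tools are classical: Carleman's damping factors [15], Mittag-Leffler summation [16], optimal conformal maps [17,18], and Chebyshev polynomials in the transfer matrix [19]. To our knowledge the formulas and the error law obtained with them are new.

Section 2 sets out the framework and our assumptions. Section 3 contains the main results, and section 4 applies them to two solvable models. We discuss phenomenology in section 5 and conclude in section 6. The two longer derivations are in Appendices A and B.

## 2 The Higgs effective Lagrangian

For a Euclidean correlator $G$ that depends on $r=|x|$, let

$$\mathcal I[G]=\int d^4x\,G=2\pi^2\int_0^\infty dr\,r^3G(r).$$

At leading order in $\lambda_{u,d}$, the quadratic parameters generated by (1.1) are [3,6]

$$\begin{aligned}
\mu&=\tfrac18\lambda_u\lambda_d\,\mathcal I[\langle Q^\alpha O_u(x)\,Q_\alpha O_d(0)\rangle],\\
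B_\mu&=\tfrac1{32}\lambda_u\lambda_d\,\mathcal I[\langle Q^2O_u(x)\,Q^2O_d(0)\rangle],\\
\delta A_{u,d}&=-\tfrac18|\lambda_{u,d}|^2\,\mathcal I[\langle Q^2(O_{u,d}(x)O_{u,d}^\dagger(0))\rangle],\\
\delta m^2_{H_{u,d}}&=-\tfrac1{32}|\lambda_{u,d}|^2\,\mathcal I[\langle Q^2\bar Q^2(O_{u,d}(x)O_{u,d}^\dagger(0))\rangle],\\
a'_{u,d}&=\tfrac18\lambda_u\lambda_d\,\mathcal I[\langle Q^\alpha(O_{u,d}(x)\,Q_\alpha O_{d,u}(0))\rangle],\\
\gamma&=\tfrac12\lambda_u\lambda_d\,\mathcal I[\langle O_u(x)O_d(0)\rangle].
\end{aligned}\tag{2.1}$$

Here $O_{u,d}$ are the lowest components of $\mathcal O_{u,d}$. The parameters $a'_{u,d}$ multiply $H_{u,d}F_{H_{d,u}}$, and $\gamma$ multiplies $F_{H_u}F_{H_d}$. Contact terms, if present, are ultraviolet data to be added separately.

Each correlator in (2.1) has an OPE

$$G(r)\sim\sum_k a_k\,r^{\delta_k-4},\qquad 0<\delta_1<\delta_2<\cdots\to\infty. \tag{2.2}$$

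The coefficient $a_k$ is a sum of Wilson coefficients times vevs, with spurions counted as operators. The condition $\delta_1>0$ says that the parameter is ultraviolet finite. We call $\delta_k$ the order of a term.

### 2.1 OPE methods and assumptions

The Fourier transform of $r^{\delta-4}$ is $\pi^22^\delta p^{-\delta}\,\Gamma(\delta/2)/\Gamma(2-\delta/2)$. The rule of [6] integrates its discontinuity from a threshold $4M^2$. This assigns to the term a weight proportional to

$$\frac{\delta-2}{\delta}\,\Gamma^2\!\left(\frac\delta2-1\right)\sin^2\!\left(\frac{\pi\delta}2\right)M^{-\delta}. \tag{2.3}$$

We will replace (2.3) by weights that provably reproduce $\mathcal I[G]$. We use two assumptions.

**(S) Spectrum.** For some $m>0$, $b\ge6$ and $\mathcal K<\infty$,

$$G(r)=\int_{m^2}^\infty d\rho(s)\,D_s(r),\qquad D_s(r)=\frac{\sqrt s\,K_1(\sqrt s\,r)}{4\pi^2r},\qquad \int|d\rho(s)|\left(\frac{m^2}{s}\right)^{b/2-1}\le\mathcal Km^2 .$$

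This is the Källén–Lehmann representation with a tempered complex measure $\rho$, which may contain any poles and thresholds. The exchanged states are $SU(2)$ doublets, so a massless goldstino does not close the gap. Any lower bound on the doublet masses may serve as $m$.

**(C) Convergence.** For some $R>0$ the series (2.2) equals $G(r)$ on $0<r\le R$, and

$$\sum_k|a_k|R^{\delta_k}(1+1/\delta_k)\le\mathcal K .$$

The product $mR$ may be arbitrarily small. Since the Fourier transform multiplies generic coefficients by a factorial, (C) allows the momentum-space OPE to diverge everywhere. Still, (C) is not a theorem for general strongly coupled sectors, and in section 3.3 we do without it.

Terms $r^{\delta-4}\ln^jr$ with bounded $j$ can be included in Results (I), (III) and (IV) below. Their weight is the $j$th derivative of the weight with respect to $\delta$. The derivations are unchanged, because $\arg z$ is bounded on all contours used there.

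## 3 Computations of Higgs parameters

In sections 3.1 and 3.2, $C$ denotes constants that depend only on $b$ and $mR$.

### 3.1 An exact formula

Write the part of $\mathcal I[G]$ that comes from $|x|>r$ as $r^2H(r)$. By (S),

$$H(r)=\frac12\int d\rho(s)\,K_2(\sqrt s\,r). \tag{3.1}$$

Since $|K_\nu(z)|\le K_\nu(\operatorname{Re}z)$, both $G$ and $H$ are holomorphic for $\operatorname{Re}z>0$. They obey

$$m^{-4}|G(z)|+m^{-2}|H(z)|\le C\mathcal K\left(1+\frac1{m\operatorname{Re}z}\right)^be^{-m\operatorname{Re}z}. \tag{3.2}$$

For $\operatorname{Re}z\le1/m$ this holds because $y^{b-1}K_1(y)$ and $y^{b-2}K_2(y)$ are bounded. It extends to larger $\operatorname{Re}z$ because $e^{mr}K_\nu(\sqrt s\,r)$ decreases with $r$. At short distance, (C) gives

$$H(r)=\frac{\mathcal I[G]}{r^2}-2\pi^2\sum_k\frac{a_k}{\delta_k}\,r^{\delta_k-2},\qquad r\le R. \tag{3.3}$$

Setting $r=R$ shows that $|\mathcal I[G]|\le C\mathcal K$.

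The unknown is thus one coefficient in the expansion of an exponentially decaying function. Such coefficients obey a sum rule. Let $h$ be holomorphic for $\operatorname{Re}z>0$, with

$$|h(z)|\le\mathcal K_h\left(1+\frac1{m\operatorname{Re}z}\right)^be^{-m\operatorname{Re}z}.$$

Suppose that $h(r)=\sum_kh_kr^{\nu_k}$ for $r\le R$, with $\nu_k\ge-4$ and $\sum_k|h_k|R^{\nu_k}\le\mathcal K_h$. We claim that, for $L\ge\max(R,1/m)$,

$$\Big|\sum_kh_kL^{\nu_k}I_{\nu_k}(2mL)\Big|\le11\,\mathcal K_h\,\frac{mL^2}{R}\left(1+\frac{L^2}{R^2}\right)^b. \tag{3.4}$$

Each term on the left grows like $e^{2mL}$, while the sum grows only like a power.

To prove (3.4), note that the series continues $h$ to the domain

$$\Omega=\{0<|z|<R\}\cup\{|\arg z|<\pi/2\}$$

on the Riemann surface of the logarithm, continuously up to $|z|=R$. Set $\Lambda=mL^2\ge R$. Schläfli's integral for the Bessel function reads

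$$L^\nu I_\nu(2mL)=\frac1{2\pi i}\int_\Gamma\frac{dz}z\,z^\nu e^{mz+\Lambda/z}.$$

The contour $\Gamma$ leaves the origin along $\arg z=-\pi$, circles it counterclockwise, and returns along $\arg z=\pi$. Taking $\Gamma$ inside $|z|\le R$, we may integrate term by term. The sum in (3.4) therefore converges absolutely and equals

$$\frac1{2\pi i}\int_\Gamma\frac{dz}z\,h(z)\,e^{mz+\Lambda/z}.$$

Now deform $\Gamma$ into three kinds of pieces.

1. The two rays $\arg z=\pm\pi$, $|z|\le R$. Here $|he^{mz+\Lambda/z}|\le\mathcal K_h(R/|z|)^4e^{-R/|z|}$, and the contribution is at most $6\mathcal K_h/\pi$.
2. The arcs of $|z|=R$ from these rays to the circle $\operatorname{Re}(\Lambda/z)=1$. Here $|h|\le\mathcal K_h$, $\operatorname{Re}(\Lambda/z)\le1$ and $m\operatorname{Re}z\le R^2/L^2\le1$. The contribution is at most $e^2\mathcal K_h$.
3. The part of that circle with $|z|\ge R$. It has length at most $\pi\Lambda$, and on it $\operatorname{Re}z=|z|^2/\Lambda\ge R^2/\Lambda$. The decay of $h$ cancels $e^{mz}$, so the contribution is at most $(e\Lambda/2R)\,\mathcal K_h(1+L^2/R^2)^b$.

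Adding the three gives (3.4). We apply it to $h=H$, use (3.3) and $I_{-2}=I_2$, and divide by $L^{-2}I_2(2mL)$. This yields our first result.

**Result (I).** *Assume (S) and (C), and define*

$$\mathcal W_L(\delta)=\frac{2\pi^2L^\delta}{\delta}\,\frac{I_{\delta-2}(2mL)}{I_2(2mL)}. \tag{3.5}$$

*For every $L\ge\max(R,1/m)$ the sum below converges absolutely, and*

$$\Big|\,\mathcal I[G]-\sum_ka_k\mathcal W_L(\delta_k)\Big|\le C\mathcal K\,(mL)^{2b+5}e^{-2mL}. \tag{3.6}$$

The first factor in (3.5) is the integral of $r^{\delta-4}$ over a ball of radius $L$. The Bessel ratio allows $L$ to exceed the radius of convergence, which need not even be known. The limit $L\to\infty$ must be taken after the sum.

We can also apply (3.4) to $h=G$. Dividing by $I_0(2mL)$ gives

$$\lim_{L\to\infty}\sum_ka_kL^{\delta_k-4}\,\frac{I_{\delta_k-4}(2mL)}{I_0(2mL)}=0. \tag{3.7}$$

This expresses cluster decomposition in terms of OPE data, as in the constraints of [13,20], but it remains valid when the radius of convergence is finite. Subtracting $\mathcal W_L(4)$ times this sum from the one in (3.6), we may equally use the weights

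$$\widehat{\mathcal W}_L(\delta)=2\pi^2L^\delta\left[\frac{I_{\delta-2}(2mL)}{\delta\,I_2(2mL)}-\frac{I_{\delta-4}(2mL)}{4\,I_0(2mL)}\right]. \tag{3.8}$$

They obey (3.6) with $2b+5$ replaced by $2b+7$, and they vanish at $\delta=4$.

### 3.2 The best possible truncation

In practice only finitely many terms are known. Consider any rule, linear or not, that estimates $\mathcal I[G]$ from $m,R,b,\mathcal K$ and the terms of (2.2) with $\delta_k<N$. Let $E_N$ be the infimum, over all such rules, of the worst error among correlators that obey (S) and (C).

**Result (II).** *As $N\to\infty$,*

$$E_N=\mathcal K\exp\left[-(1+o(1))\sqrt{\frac{8mRN}{e}}\,\right]. \tag{3.9}$$

*The rate is attained by the weights*

$$\mathcal W^{\rm opt}_N(\delta)=\frac{2\pi^2}{\delta}\frac{M_N(\delta)}{M_N(0)},\qquad M_N(\delta)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{dw}{w^2}\,z(w)^\delta\,e^{Nw+mz(w)}, \tag{3.10}$$

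*where*

$$z(w)=R\,\frac{1+\sqrt{1+w^2}}{w}\,e^{-\sqrt{1+w^2}}. \tag{3.11}$$

*These weights vanish for $\delta\ge N$. For large $N$ their error is at most $C\mathcal KN^{2b+3}e^{-\sqrt{8mRN/e}}$.*

The derivation is in Appendix A, but the origin of the exponent is simple. The known terms fix $G(r)$ at large $r$ up to an error of roughly $\exp(-mr-2NR/er)$. The largest value of this function is $e^{-\sqrt{8mRN/e}}$.

Optimality here refers to the information in (S) and (C). Further knowledge of a particular model can improve on it.

### 3.3 Asymptotic OPEs

We now drop (C). If (2.2) is only asymptotic, then for each $N$ there is a length $R_N$ such that

$$\Big|G(r)-\sum_{\delta_k<N}a_kr^{\delta_k-4}\Big|\le\frac{\mathcal K}{r^4}\left(\frac r{R_N}\right)^N,\qquad 0<r\le R_N. \tag{3.12}$$

Choose an integer $n\ge1$ and a length $L\le R_N$, and set $a=L/(4n+4)$. With $T_n$ the Chebyshev polynomial, define

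$$\tau(y)=\frac{T_n(2e^{ma}y-1)}{T_n(2e^{ma}-1)},\qquad P(y)=1-\big(1-y\tau(y)\big)^4=\sum_{j=1}^{4n+4}P_jy^j .$$

We need two bounds. First, $\cosh u\le e^{u^2/2}$ implies $T_n(2e^{ma}-1)\ge\cosh(2n\sqrt{ma})$. For $0\le y\le e^{-ma}$ we then have $|\tau|\le1$ and

$$|P(y)|\le15\,y\,|\tau(y)|\le30\,y\,e^{-2n\sqrt{ma}}. \tag{3.13}$$

Second, the zeros $y_j$ of $\tau$ lie in $(0,1)$, so the absolute values of its coefficients add up to $\prod_j(1+y_j)/(1-y_j)$. This is largest at $ma=0$, where it equals $T_n(3)\le6^n$. Hence $1+\sum_j|P_j|\le6^{4n+4}$.

Since $P-1$ has a fourth-order zero at $y=1$, we have $\sum_jP_j(r-ja)^3=r^3$. With $u_+=\max(u,0)$, the function

$$\phi(r)=r^3-\sum_jP_j\,(r-ja)_+^3$$

therefore vanishes for $r\ge L$. It also obeys $|\phi(r)|\le6^{4n+4}r^3$.

The representation

$$D_s(r)=\frac1{4\pi^2}\int_{\sqrt s}^\infty d\omega\,\sqrt{\omega^2-s}\;e^{-\omega r} \tag{3.14}$$

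gives $G(r)=\int_m^\infty d\omega\,\sigma(\omega)e^{-\omega r}$, where $\int d\omega\,|\sigma|e^{-\omega r}\le\bar G(r)\equiv\int|d\rho|\,D_s(r)$. It follows that

$$\int_0^\infty dr\,r^3G=\int_0^Ldr\,\phi\,G+6\int_m^\infty\frac{d\omega}{\omega^4}\,\sigma(\omega)P(e^{-a\omega}).$$

We use (3.12) in the first term and (3.13) in the second.

**Result (III).** *Assume (S) and (3.12). Then*

$$\left|\frac{\mathcal I[G]}{2\pi^2}-\sum_{\delta_k<N}a_k\int_0^Ldr\,\phi(r)\,r^{\delta_k-4}\right|\le\frac{6^{4n+4}\mathcal K}{N}\left(\frac L{R_N}\right)^N+\frac{180}{m^4}\,\bar G(a)\,e^{-2n\sqrt{ma}}. \tag{3.15}$$

If $G=\langle AB\rangle$ for scalar operators $A$ and $B$, the Cauchy–Schwarz inequality gives $\bar G^2\le\langle AA^\dagger\rangle\langle B^\dagger B\rangle$. The error bar then involves only the gap and short-distance quantities.

Take $L=R_N/e$ and $n=\lfloor N/8\rfloor-1$. The bound (3.2) also holds for $\bar G$. For large $N$ with $mR_NN\ge1$, the right side of (3.15) is thus at most a $b$-dependent constant times

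$$\mathcal K\left(e^{-N/10}+N^{2b}e^{-\frac15\sqrt{mR_NN}}\right).$$

This tends to zero whenever $NR_N/\ln^2N\to\infty$. In particular, a divergent OPE still determines the Higgs parameters if its remainder constants $R_N^{-N}$ grow at most like an exponential times $(N!)^\beta$, with $\beta<1$.

The restriction on $\beta$ is necessary. The function $e^{-mr-\Lambda/r}(1+mr)^{-4}$ obeys (S), by the criterion in Appendix A.2. Its OPE vanishes, it obeys (3.12) with $R_N=e\Lambda/N$, and its integral is positive.

### 3.4 Results for the quadratic parameters

We now insert the superconformal OPEs of [6], in the notation used there. The chiral-chiral OPEs contain scalar multiplets $\mathcal O_{3,0;i}$ and vector multiplets $\mathcal O^\mu_{3,1;i}$. We write their dimensions as $\Delta_u+\Delta_d+\eta_0$ and $\Delta_u+\Delta_d+\eta_1$. The chiral-antichiral OPEs contain scalar multiplets $\mathcal O^{u,d}_{0;i}$ of dimension $2\Delta_{u,d}+\eta_{u,d}$. The index $i$ on $\eta$ is suppressed.

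Each Wilson coefficient is a power of $r$ times a constant $\check c$, listed in section 3.4 of [6]. Our argument does not depend on the values of these constants. With the sums ordered by increasing dimension, (S) and (C) give the exact expressions

$$\begin{aligned}
\mu=\frac{\lambda_u\lambda_d}8\lim_{L\to\infty}\sum_i\Big[&\check c^{\,i}_{\mu;3}\widehat{\mathcal W}_L(\eta_0+3)\langle O_{3,0;i}\rangle+\check c^{\,i}_{\mu;4}\widehat{\mathcal W}_L(\eta_0+5)\langle Q^2\bar Q^2O_{3,0;i}\rangle\\
&+\check c^{\,i}_{\mu;5}\widehat{\mathcal W}_L(\eta_1+4)\langle Q\sigma_\mu\bar QO^\mu_{3,1;i}\rangle\Big],
\end{aligned}\tag{3.16}$$

$$B_\mu=-\frac{\lambda_u\lambda_d}{32}\lim_{L\to\infty}\sum_i\check c^{\,i}_{\mu;3}\widehat{\mathcal W}_L(\eta_0+3)\langle Q^2O_{3,0;i}\rangle, \tag{3.17}$$

$$\delta A_{u,d}=-\frac{|\lambda_{u,d}|^2}{8}\lim_{L\to\infty}\sum_i\check c^{\,i}_{u,d}\widehat{\mathcal W}_L(\eta_{u,d}+4)\langle Q^2O^{u,d}_{0;i}\rangle, \tag{3.18}$$

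$$\delta m^2_{H_{u,d}}=-\frac{|\lambda_{u,d}|^2}{32}\lim_{L\to\infty}\sum_i\check c^{\,i}_{u,d}\widehat{\mathcal W}_L(\eta_{u,d}+4)\langle Q^2\bar Q^2O^{u,d}_{0;i}\rangle. \tag{3.19}$$

The parameter $a'_{u,d}$ is given by the last two terms of (3.16), with $\check c_{\mu;4},\check c_{\mu;5}$ replaced by $\check c_{a';3},\check c_{a';4}$. For $\gamma$ one applies (3.6) to $\langle O_uO_d\rangle$.

The OPEs for $\mu$ and $a'_{u,d}$ also contain the protected operators $Q^2O_{1,0}$ and $Q^\alpha O_{2,1\,\alpha}$, both with $\delta=4$. They drop out because $\widehat{\mathcal W}_L(4)=0$, which justifies their omission in [6]. Their vevs need not vanish. Rather, (3.7) fixes the total $\delta=4$ coefficient in terms of the rest of the OPE.

### 3.5 Quartic couplings

Let $F$ be the component of $\frac14Q^2O_u$ that multiplies the neutral component of $H_u$. The coefficient of $|H_u|^4$ in the potential is

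$$\lambda_{H_u}=-\frac{|\lambda_u|^4}4\int d^4x_1\,d^4x_2\,d^4x_3\,\langle F(x_1)F^\dagger(x_2)F(x_3)F^\dagger(0)\rangle_{\rm conn}. \tag{3.20}$$

The other quartic and higher couplings have the same form. We therefore consider any connected Euclidean $n$-point function $S$ of scalar operators, with $x_n=0$, and call its integral $\mathcal I_n$. Neutral channels can contain goldstinos, so we no longer assume a gap.

Separate the size of a configuration from its shape by writing $x=r\hat x$, with $r=\max|x_{ij}|$. Then

$$\mathcal I_n=\int\frac{dr}r\int d\hat x\,f(r,\hat x),\qquad f(r,\hat x)=r^{4(n-1)}S(r\hat x),$$

where $d\hat x$ is a finite measure on shapes. Let $\hat d=\min|\hat x_{ij}|$ and $e^\chi=(r/R+R/r)/\hat d$.

We make two assumptions. First, the integral converges with some power to spare:

$$\int\frac{dr}r\int d\hat x\,|f|\,e^{\epsilon\chi}<\infty\quad\text{for some }\epsilon>0. \tag{3.21}$$

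Second, the $n$-fold OPE converges for $r\le R$:

$$f(r,\hat x)=\sum_kr^{\delta_k}f_k(\hat x),\qquad\sum_kR^{\delta_k}\int d\hat x\,|f_k|<\infty, \tag{3.22}$$

with $0<\delta_1<\delta_2<\cdots\to\infty$. The functions $f_k$ are built from vevs and from the $n$-fold OPE coefficients of the ultraviolet theory, with disconnected terms subtracted order by order.

**Result (IV).** *Suppose the extra sector obeys the Wightman axioms, and assume (3.21) and (3.22). Then for every sufficiently large fixed $\kappa$, as $L\to\infty$,*

$$\mathcal I_n=\sum_k\frac{L^{\delta_k}}{\delta_k\,\Gamma(1+\delta_k/\kappa)}\int d\hat x\,f_k(\hat x)+O(L^{-\epsilon/4}). \tag{3.23}$$

*The sum converges absolutely for every $L$.*

The derivation is in Appendix B. Its main step is to show that a many-point correlator can be continued in its overall size to a wedge whose angle does not depend on the shape.

In (3.20) the identity operator has $\delta=8-4\Delta_u$. The natural setting for (3.23) is thus a relevant portal, $\Delta_u<2$. Couplings that need ultraviolet renormalization are not covered.

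## 4 Two solvable examples

### 4.1 Messengers at finite $F$

The model of [1], which is also the example of [6], has $\mathcal O_u=\Phi_1\Phi_2$, $\mathcal O_d=\widetilde\Phi_1\widetilde\Phi_2$ and

$$W=\lambda X(\Phi_1\widetilde\Phi_1+\Phi_2\widetilde\Phi_2).$$

Take $\lambda\langle X\rangle=M+\theta^2\xi M^2$ with $M>0$ and $0<\xi<1$. The scalars have masses $M_\pm^2=M^2(1\pm\xi)$ and propagators $D_\pm$. At separated points $F_{\Phi_i}=-M\tilde\phi_i^*$, and

$$\langle\phi_i\phi_i^*\rangle=\tfrac12(D_-+D_+),\qquad\langle\phi_i\tilde\phi_i\rangle=\tfrac12(D_--D_+).$$

Wick's theorem then gives

$$\delta A_{u,d}=\frac{|\lambda_{u,d}|^2M}2\,\mathcal I[D_-^2-D_+^2]=\frac{|\lambda_{u,d}|^2M}{32\pi^2}\ln\frac{1+\xi}{1-\xi}. \tag{4.1}$$

We used the spectral density $(16\pi^2)^{-1}\sqrt{1-4M_\pm^2/s}$ of $D_\pm^2$.

Write $\sqrt{1-y}=1-\sum_{n\ge1}\beta_ny^n$, where $\beta_n\sim n^{-3/2}/(2\sqrt\pi)$. Integrating the large-$s$ expansion term by term from $4M^2$ replaces the logarithm in (4.1) by

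$$\sum_{n\ge1}\frac{\beta_n}n\left[(1+\xi)^n-(1-\xi)^n\right].$$

The part linear in $\xi$ is correct, as found in [6]. The full series, however, diverges for every $\xi>0$, because the threshold has split in two.

In position space the expansion of $D_-^2-D_+^2$ has $\delta_k=2,4,\dots$ and at most two powers of $\ln r$. It converges for all $r$. Result (I) with $m=2M_-$ therefore converges to (4.1) over the whole range $0<\xi<1$.

At order $\xi^2$, the correlator for $\delta m^2_{H_{u,d}}$ is proportional to $(M^2\partial_{M^2})^2D_{M^2}^2$. This is the case in which [6] needed $\zeta$-function regularization. Since $r^4D_{M^2}^2$ depends only on $y=Mr$, the integrand is a total derivative, and

$$r^2H(r)=\frac{y^3K_0(y)K_1(y)}{16\pi^2}.$$

This $H$ obeys (3.2) with $m=2M$, which is all that the derivation of (3.6) needs from (S). Our sums thus converge, with no further regulator, to $\lim_{r\to0}r^2H=0$. This is the known result [1].

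### 4.2 A tower of poles

Consider doublets $\Phi_n,\widetilde\Phi_n$, $n\ge0$, with masses $m_n=(n+\frac12)\pi/\ell$ and

$$W=\sum_nm_n\Phi_n\widetilde\Phi_n,\qquad\mathcal O_u=\sqrt{\frac2\ell}\sum_n\Phi_n,\qquad\mathcal O_d=\sqrt{\frac2\ell}\sum_n(-1)^n\widetilde\Phi_n .$$

These are the modes of a five-dimensional hypermultiplet [21] on an interval of length $\ell$, with $\mathcal O_u$ and $\mathcal O_d$ at opposite ends. In the ultraviolet the two operators are generalized free chiral fields of dimension $3/2$, as in a large-$N$ theory.

Integrating out the tower gives $\mu=-\lambda_u\lambda_d\,\mathcal I[G]$, where

$$G=\frac2\ell\sum_n(-1)^nm_nD_{m_n^2},\qquad\int d^4x\,e^{-ip\cdot x}G=\frac1{\cosh p\ell}.$$

Hence $\mathcal I[G]=1$. The large-momentum expansion vanishes to all orders, so any prescription linear in it, including those of [6–11], would give $\mu=0$. This is a duality violation of the kind caused by singularities at finite $x^2$ [22]. It does not rely on the poles: averaging smoothly over $\ell$ turns them into cuts, while $\mathcal I[G]=1$ and the expansion still vanishes.

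The position-space OPE does not vanish. Expand $1/\cosh p\ell=2\sum_{k\ge0}(-1)^ke^{-py_k}$, with $y_k=(2k+1)\ell$, and transform each term:

$$G(r)=\frac3{2\pi^2}\sum_{k\ge0}\frac{(-1)^ky_k}{(r^2+y_k^2)^{5/2}}=\frac3{2\pi^2}\sum_{j\ge0}\binom{-5/2}{j}\frac{\beta(2j+4)}{\ell^{2j+4}}\,r^{2j}.$$

Here $\beta(s)=\sum_k(-1)^k(2k+1)^{-s}$. The last series has radius of convergence $\ell$, and its orders $\delta=2j+4$ lie exactly on the zeros of (2.3).

Assumptions (S) and (C) hold with $m=\pi/2\ell$ and any $R<\ell$. With $t=L/\ell$, Result (I) gives

$$\lim_{t\to\infty}\;3\sum_{j\ge0}\binom{-5/2}{j}\frac{\beta(2j+4)}{2j+4}\,t^{2j+4}\,\frac{I_{2j+2}(\pi t)}{I_2(\pi t)}=1. \tag{4.2}$$

The whole $\mu$ term is recovered from operators that are invisible at large momentum.

## 5 Comments on phenomenology

In (3.16) and (3.17), the vevs $\langle O_{3,0;i}\rangle$ and $\langle Q^2O_{3,0;i}\rangle$ carry the same weight. The same is true of the two vevs in (3.18) and (3.19). The relations between coefficients that underlie the discussion of the $\mu/B_\mu$ and $A/m_H^2$ problems in [6] thus hold in the exact formulas, bound states included.

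The exact formulas also say when a parameter is small. Under (S) and (C), if every $\langle Q^2O_{3,0;i}\rangle$ vanishes then $B_\mu=0$ at this order in $\lambda_{u,d}$, with no remainder beyond the OPE. If only those with $\eta_0+3<N$ vanish, Result (II) gives, for large $N$,

$$|B_\mu|\le C|\lambda_u\lambda_d|\,\mathcal K\,N^{2b+3}e^{-\sqrt{8mRN/e}}. \tag{5.1}$$

The same bound holds for $\delta m^2_{H_{u,d}}$ in terms of $\langle Q^2\bar Q^2O_{0;i}^{u,d}\rangle$. Raising the dimensions of the dangerous operators therefore suppresses both parameters. By (3.9), however, a suppression exponential in the dimension does not follow from a gap and a convergent OPE alone. A model that relies on it needs further dynamical input.

Finally, at large $N$ the double-trace operators in $\mathcal O_u\times\mathcal O_d$ lie near the zeros of (2.3). Section 4.2 shows that they can nevertheless supply all of $\mu$, so they should not be discarded in holographic or composite models.

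## 6 Summary and future directions

We have expressed the quadratic Higgs parameters generated by (1.1) exactly in terms of OPE data and the gap, for arbitrary poles and thresholds. For a convergent OPE we found the best possible truncation error. For an asymptotic OPE we gave an explicit error bound, which tends to zero for remainder growth $(N!)^\beta$ with $\beta<1$. A similar formula holds for quartic and higher couplings.

The vevs remain inputs, and the convergence properties of the OPE must be supplied by the model. Our bounds describe the worst case, and their power-law prefactors make them weak at low orders. Optimization methods based on spectral positivity [23] may sharpen them when only a few condensates are known.

It would be useful to extend Result (IV) to couplings that need renormalization, and to evaluate its shape integrals with superconformal blocks. Results (I)–(IV) do not use supersymmetry, so they also apply to other gapped correlators. The integrated two-point functions recently obtained on the Coulomb branch of $\mathcal N=4$ Yang–Mills theory [24] could provide a test at finite coupling, once massless exchange is accounted for.

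## Appendix A: The optimal truncation error

### A.1 Upper bound

Let $u(w)=\ln(z(w)/R)$, with $z(w)$ as in (3.11). Then $u'=-\sqrt{1+w^2}/w$. This is the Schwarz–Christoffel map of $\operatorname{Re}w>0$ onto

$$\{\operatorname{Re}u<0\}\cup\{|\operatorname{Im}u|<\pi/2\},$$

which is $\Omega$ in logarithmic coordinates. Indeed, for $w=iy$ the interval $0<y<1$ maps to the half-line $\operatorname{Im}u=-\pi/2$, $\operatorname{Re}u>0$. The interval $y>1$ maps to the half-line $\operatorname{Re}u=0$, $\operatorname{Im}u<-\pi/2$.

At the two ends,

$$u=-w+O(1/w)\quad(w\to\infty),\qquad mz=\frac Bw+O(w)\quad(w\to0),\qquad B=\frac{2mR}e. \tag{A.1}$$

For $\delta\ge N$ the integrand of $M_N(\delta)$ is $O(|w|^{-2})$ to the right of the contour, so $M_N(\delta)=0$. On a line far to the right we have $|z|<R$, and (3.3) can be integrated term by term. Thus

$$M_N(0)\,\mathcal I[G]-2\pi^2\sum_{\delta_k<N}\frac{a_k}{\delta_k}M_N(\delta_k)=\frac1{2\pi i}\int\frac{dw}{w^2}\,e^{Nw}\,z^2H(z)\,e^{mz}. \tag{A.2}$$

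We bound $z^2He^{mz}$ for $\operatorname{Re}w\ge1/N$. Where $|z|<R$, it is at most $C\mathcal K$ by (3.3). Where $|z|\ge R$, we have $|\operatorname{Im}u|<\pi/2$, so (A.1) shows that $|w|$ is bounded and $|z|\le CRN$.

In this second region we use Koebe's quarter theorem. The distance from $u$ to the boundary is at least $\frac14|u'|\operatorname{Re}w\ge(\operatorname{Re}w)^2/(4|w|)$. Hence $\operatorname{Re}z\ge R/(CN^2)$, and (3.2) gives

$$|z^2He^{mz}|\le C\mathcal KN^{2b+2}.$$

Moving the contour to $\operatorname{Re}w=1/N$, we find that the right side of (A.2) is at most $C\mathcal KN^{2b+3}$.

It remains to estimate $M_N(0)$. Use the line $w=\sqrt{B/N}\,(1+it)$, on which

$$|e^{Nw+B/w}|=\exp\left[\sqrt{BN}\left(1+\frac1{1+t^2}\right)\right].$$

By (A.1), $|mz-B/w|\le C\min(1,|w|)$. Replacing $mz$ by $B/w$ turns $M_N(0)$ into $\sqrt{N/B}\,I_1(2\sqrt{BN})$. The relative error is $O(N^{-1/2})$ from $|t|\le1$, and $O(N^{1/4}e^{-\sqrt{BN}/2})$ from $|t|>1$.

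Therefore $M_N(0)\ge e^{2\sqrt{BN}}$ for large $N$. Since $2\sqrt{BN}=\sqrt{8mRN/e}$, dividing (A.2) by $M_N(0)$ gives the upper bound.

### A.2 Lower bound

We first need a criterion for (S). Suppose $G$ is holomorphic for $\operatorname{Re}z>0$, with

$$|e^{mz}G(z)|\le A\,(1+m|z|)^{-4}. \tag{A.3}$$

Its inverse Laplace transform $\sigma(\omega)$ vanishes for $\omega\le m$ and is twice continuously differentiable, with bounded derivatives. So $\varphi(v)=\sigma(\sqrt v)$ has $\varphi''(v)=O(1/v)$. Define

$$\frac{d\rho}{ds}=8\pi\int_{m^2}^sdv\,\frac{\varphi''(v)}{\sqrt{s-v}}.$$

This density is bounded by $A$ times a constant depending only on $m$. It satisfies $(4\pi^2)^{-1}\int_{m^2}^vd\rho(s)\sqrt{v-s}=\varphi(v)$. By (3.14), $G$ obeys (S) for every $b\ge6$, with $\mathcal K$ proportional to $A$.

Now fix a positive integer $q$, and set $\alpha=1/2q$ and $c=\sqrt{1-\alpha^2}$. Let $\psi(\zeta)$ be the conformal map of

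$$\{|\zeta|<1\}\cup\{|\arg\zeta|<\pi\alpha\}$$

onto the unit disc, with $\psi(0)=0$ and $\psi'(0)>0$. With $\psi=e^{-2t}$ and $S=\sqrt{\sinh^2t+\alpha^2}$, its inverse is

$$\zeta=\left(\frac c{\cosh t+S}\right)^2\left(\frac{S+\alpha\cosh t}{c\sinh t}\right)^{2\alpha}. \tag{A.4}$$

To check this, differentiate to find

$$\frac\psi\zeta\frac{d\zeta}{d\psi}=\sqrt{1+\frac{4\alpha^2\psi}{(1-\psi)^2}}.$$

The right side has positive real part in the disc, so the map is starlike and one-to-one. On $\psi=e^{i\vartheta}$ the right side is real for $|\sin(\vartheta/2)|>\alpha$, where $|\zeta|$ is therefore constant. It is imaginary elsewhere, where $\arg\zeta$ is constant. The corners $S=0$ lie at $\zeta=e^{\pm i\pi\alpha}$, as required.

Letting $t\to0^+$ in (A.4) gives, as $\zeta\to+\infty$,

$$\psi(\zeta)^q=\exp\left[-(1+o(1))\frac{c_q}{\zeta^q}\right],\qquad c_q=\frac2c\left(\frac{1-\alpha}{1+\alpha}\right)^q. \tag{A.5}$$

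Note that $c_q\to2/e$ as $q\to\infty$.

Fix $R'>R$. For integer $N$, define

$$G_N(z)=\psi\big((z/R')^{1/q}\big)^{qN}\,\frac{e^{-mz}}{(1+z/2R')^4}.$$

Since $|\psi|<1$, this obeys (A.3) uniformly in $N$. As a function of $\zeta=(z/R')^{1/q}$, it is holomorphic in the unit disc and bounded there by $16e^{mR'}$. Cauchy's estimate then gives (C), again uniformly in $N$. Its expansion starts at order $\delta=N+4$.

There is thus a constant $\varepsilon>0$, independent of $N$, such that both $\pm\varepsilon G_N$ obey (S) and (C) with the prescribed $\mathcal K$. Neither has any term below order $N$. Every rule returns the same estimate for both, and so $E_N\ge\varepsilon\,\mathcal I[G_N]$.

The function $G_N$ is positive on the real axis. Keep only the interval of length $1/m$ that starts at $r=\sqrt{c_qR'N/m}$. By (A.5),

$$E_N\ge\mathcal K\exp\left[-(2+o(1))\sqrt{c_qmR'N}\,\right].$$

This holds for every $q$ and every $R'>R$. Letting $q\to\infty$ and $R'\to R$ after $N\to\infty$ completes the proof of (3.9).

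## Appendix B: From many-point OPEs to couplings

We use a standard consequence of the Wightman axioms [25]. An $n$-point function is holomorphic in the successive differences $\xi_j$ when every $-\operatorname{Im}\xi_j$ lies in the open forward cone. In that tube it is bounded by a power of $1+\sum_j|\xi_j|$ times a power of $1+1/D$, where $D$ is the distance to the boundary.

**A wedge independent of the shape.** Fix $\hat x$. For a given pair of points, the unit vectors $\hat e$ with $|\hat e\cdot\hat x_{ij}|<|\hat x_{ij}|/n^2$ cover a fraction at most $4/(\pi n^2)$ of $S^3$. There are fewer than $n^2/2$ pairs, so some $\hat e$ avoids all these sets.

Take $\hat e$ as Euclidean time and order the points. The successive differences $(\tau_j,\vec\xi_j)$ then have $\tau_j\ge|\xi_j|/n^2$. Rescaling by $z=re^{i\vartheta}$ gives the Minkowski vectors $(-iz\tau_j,z\vec\xi_j)$. Minus their imaginary parts are

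$$r\,(\tau_j\cos\vartheta,\,-\vec\xi_j\sin\vartheta).$$

For $|\vartheta|\le\theta\equiv1/(2n^2)$, the time component exceeds the length of the space component by at least $r\hat d/(4n^2)$. The same holds for any subset of the points, so the argument covers connected functions. Hence $f(z,\hat x)$ is holomorphic for $|\arg z|\le\theta$, and

$$|f(re^{i\vartheta},\hat x)|\le Ce^{\nu\chi}, \tag{B.1}$$

with $C$ and $\nu>0$ independent of $r$ and $\hat x$.

**Integrability in a smaller wedge.** The bound (B.1) is not integrable, so we interpolate between it and (3.21). Put $\Phi(u)=f(Re^u,\hat x)$, and let $h=|\Phi|e^{\epsilon\chi}$ on the real axis.

In the strip $0\le\operatorname{Im}u\le\theta$, the subharmonic function $\ln|\Phi|$ is bounded above by a linear function of $|\operatorname{Re}u|$. It is therefore bounded by its Poisson integral. Seen from the point $u+it\theta$, the lower edge has harmonic measure $1-t$ and the upper edge has measure $t$. Let $\mathcal P_t$ be the kernel of the lower edge, normalized to unit integral.

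The kernels have uniformly bounded first moments, and $|\partial_u\chi|\le1$. Jensen's inequality then gives

$$\ln|\Phi(u+it\theta)|\le(1-t)\ln(\mathcal P_t*h)(u)-\big[(1-t)\epsilon-t\nu\big]\chi(u)+C.$$

For $t\le t_0=\epsilon/(2\nu+2\epsilon)$ the bracket is at least $\epsilon/2$. Since $\chi\ge|u|$, we obtain

$$|\Phi(u+it\theta)|\,e^{\epsilon|u|/4}\le C\left(e^{-\epsilon|u|/4}+(\mathcal P_t*h)(u)\right).$$

By (3.21), the right side has a finite integral over $u$ and $\hat x$, uniformly in $t$. The same argument applies below the real axis.

The mean-value inequality on discs of radius $t_0\theta/2$ turns this into a pointwise bound on $\int d\hat x\,|f|$. Together with Morera's theorem, it shows that $g(z)=\int d\hat x\,f(z,\hat x)$ is holomorphic for $|\arg z|<t_0\theta/2$, with

$$|g(z)|\le C\min\big(|z|/R,\,R/|z|\big)^{\epsilon/4}.$$

**Summation.** In this wedge define $U(z)=\int_z^\infty g(z')\,dz'/z'$. It obeys $|U(z)|\le C(R/|z|)^{\epsilon/4}$. For $|z|\le R$, (3.22) and the identity theorem give

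$$U(z)=\mathcal I_n-\sum_k\frac{z^{\delta_k}}{\delta_k}\int d\hat x\,f_k .$$

Take $\kappa>2\pi/(t_0\theta)$ and consider

$$\frac1{2\pi i}\int\frac{dv}v\,e^v\,U(Lv^{-1/\kappa})$$

along a Hankel contour, made of a circle and the two rays $\arg v=\pm\pi$. The argument of $U$ stays inside the wedge.

If the circle has radius larger than $(L/R)^\kappa$, we may integrate the series term by term. Hankel's formula for $1/\Gamma$ then shows that the integral equals $\mathcal I_n$ minus the sum in (3.23), and that this sum converges absolutely. If instead the circle has radius one, the bound on $U$ shows that the integral is $O(L^{-\epsilon/4})$. This proves (3.23).
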